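# Capacity of Random Wireless Networks with Finite Channel Diversity

Claude

*Autonomous unpublished manuscript*

**Abstract**—We study an infinite Poisson network of wireless links in which a codeword spans $D$ independent Rayleigh fading states and all channel gains are known to all nodes. Let $\lambda$ be the link density, $N$ the number of receive antennas, $\alpha>2$ the path loss exponent, and $P$ the signal-to-noise ratio. We show that the capacity per link over all codes is
$$\frac{N}{N+1}\ln\Big(1+\min\big\{P,\ \lambda^{-\alpha/2}(1+\ln D)^{(\alpha-2)/4}\big\}\Big)$$
to within an additive gap that depends on neither $P$ nor $D$. For $\lambda\ge1$ the gap does not depend on $\lambda$ either. The capacity therefore has a high-power ceiling, which diversity raises only as $\frac{N}{N+1}\cdot\frac{\alpha-2}{4}\ln\ln D$. Ergodic interference alignment within clusters of about $\sqrt{\ln D}$ links attains this rate. The converse covers nonlinear codes of any length and uses a Fisher information inequality whose constants do not depend on the dimension.

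## I. Introduction

When many device pairs share a band, mutual interference limits their rates. Interference alignment can remove much of this limitation by coding jointly across fading states. A practical codeword, however, spans only finitely many coherence intervals and subbands, while a receiver in a large network hears an unlimited number of transmitters. This raises the question of how much rate a given amount of channel diversity can provide.

Two lines of work bear on the question. The first models node locations by a Poisson point process (PPP) and evaluates specific transmission strategies [1], [2]. Receive arrays were studied in [3], [4], and joint decoding of point-to-point codes in [5]. These analyses give explicit rates but do not bound what other codes can achieve. An information-theoretic ceiling for large networks was established in [6]. It is caused by incomplete channel knowledge and does not apply when the gains are known.

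The second line of work assumes global channel state information (CSI). In a finite network, alignment gives each link $1/2$ degree of freedom [7], or $N/(N+1)$ with $N$ receive antennas [8]. For single antennas, lattice-type codes attain this value with almost all constant real gains, that is, without any diversity [9]. With unlimited diversity, ergodic alignment achieves half the interference-free rate at every signal-to-noise ratio (SNR) [10], which leads to capacity results for large networks [11], [12]. The cost in delay and bandwidth was examined for particular families of schemes in [13], [14], and lower bounds on the diversity needed by vector space schemes were proved in [15]. In view of [9], a bound for vector space schemes is not a bound on capacity.

In this paper, we let the network grow while the SNR and the diversity are held at arbitrary fixed values. Write
$$\eta=\frac N{N+1},\qquad K_D=\sqrt{1+\ln D},\qquad {\rm SIR}_D=\lambda^{-\alpha/2}K_D^{\alpha/2-1},$$
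$$R_0=\eta\ln\big(1+\min\{P,{\rm SIR}_D\}\big).\tag{1}$$
Up to a constant factor, ${\rm SIR}_D$ is the typical signal-to-interference ratio that remains when the $K_D$ nearest interferers are removed. Let $C$ be the capacity per link, and let $c$ denote constants that depend only on $\alpha$ and $N$. The contributions are the following.

- We first analyze ergodic alignment within square clusters, quantizing weak links more coarsely than strong ones. This gives $C\ge R_0-c$.
- We then prove that $C\le R_0+\frac\alpha2\ln^+\frac1\lambda+c$, with no restriction on the codes.
- We deduce the required diversity and delay. At a fixed density, the rate $\eta\ln P-O(1)$ is achievable if and only if $1+\ln D=\Omega(P^{4/(\alpha-2)})$. Under fast fading, the blocklength of any reliable code must be doubly exponential in its rate.

To our knowledge, the earlier converses that apply to this model, such as those built from small subnetworks [8], [11], all grow with $\ln P$ and do not depend on $D$. The main new result is a converse that captures the dependence on $D$, including the exact coefficient of $\ln\ln D$.

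Section II sets up the model. Section III proves the lower bound, and Section IV proves the converse. Section V discusses diversity and delay, and Section VI concludes.

## II. Model

### A. Network Model

The transmitters form a homogeneous PPP of density $\lambda$ in the plane. Each receiver lies at unit distance from its transmitter, in an independent uniform direction. The distance from transmitter $j$ to receiver $i$ is $d_{ij}$.

We write $i\in Q$ if transmitter $i$ lies in the square $Q$, and $K_Q$ for the number of such links. If $K=\lambda|Q|\ge1$, then $\mathbb E K_Q^p\le2K^p$ for $0<p\le2$.

### B. Signal Model

Transmitters have one antenna and receivers have $N\ge1$ antennas. A codeword spans $D$ fading states, with $n$ channel uses in each state. In state $s$, receiver $i$ observes
$$\mathbf y_i=\sum_j\mathbf h_{ij}^{(s)}x_j+\mathbf z_i,\qquad \mathbf h_{ij}^{(s)}=d_{ij}^{-\alpha/2}\mathbf g_{ij}^{(s)}.$$
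The fading vectors $\mathbf g_{ij}^{(s)}$ and the noise vectors are independent $\mathcal{CN}(0,\mathbf I_N)$. Every codeword has power at most $P$, averaged over its $nD$ symbols.

Messages are independent, and there is no feedback, relaying, or message sharing. Encoders and decoders are otherwise arbitrary. In particular, they may depend on all positions and on all gains in all $D$ states.

### C. Capacity per Link

Let $C_\Sigma(Q)$ be the sum capacity, for a given realization and $n\to\infty$, of the network formed by the links of $Q$ alone. Rates are in nats per channel use. The capacity per link is
$$C=\limsup_{w\to\infty}\frac{\mathbb E\,C_\Sigma([0,w)^2)}{\lambda w^2}.$$
Our lower bound also holds for the limit inferior.

For the converse, let $\mathcal I(Q)$ be the supremum of $\frac1{nD}\sum_{i\in Q}I(X_i;Y_i)$ in the same network. Here $X_i$ and $Y_i$ are the entire input and output blocks. The supremum is over all $n$ and all independent, finitely supported inputs that meet the power constraint. Define $\bar C$ in the same way as $C$, with $\mathcal I$ in place of $C_\Sigma$. Then, for every square $Q$,
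$$C\le\bar C\le\frac{\mathbb E\,\mathcal I(Q)}{\lambda|Q|}.\tag{2}$$
The first inequality follows from Fano's inequality. For the second, cover $[0,w)^2$ by disjoint translates of $Q$ and reveal to each receiver the inputs outside its own square.

The value of $c=c(\alpha,N)$ may change from line to line. We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $\mathbb E^o$ for the Palm expectation.

## III. Clustered Interference Alignment

This section describes the transmission scheme and then evaluates its rate.

### A. Analytical Characterization

Let $I_i^{(s)}=\sum_{j\ne i}\|\mathbf h_{ij}^{(s)}\|^2$. Its mean is infinite, but its logarithm can be controlled through its Laplace transform, as in [4].

**Lemma 1.** $\mathbb E^o\ln(1+\lambda^{-\alpha/2}I_i^{(s)})\le c$.

*Proof.* Since $\ln(1+x)$ is subadditive, it suffices to treat the contribution $X$ of one antenna to $\lambda^{-\alpha/2}I_i^{(s)}$. Its Laplace transform is $\exp(-\pi z^{2/\alpha}/{\rm sinc}(2/\alpha))$ [4, App. A]. Hamdi's identity [16] gives
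$$\mathbb E\ln(1+X)=\int_0^\infty\frac{e^{-z}}z\big(1-\mathbb Ee^{-zX}\big)\,dz\le c\int_0^\infty e^{-z}z^{2/\alpha-1}dz<\infty.\qquad\blacksquare$$

The scheme adapts the channel matching of [10]. Tile the plane by squares of side $r\ge2$, with $K=\lambda r^2\ge1$. For distinct links $i,j$ in a square $Q$, quantize each real coordinate of $\mathbf g_{ij}^{(s)}$ uniformly with step
$$\Delta_{ij}=(d_{ij}/2r)^{\alpha/2}\le1.$$
The list of all these quantized values is the *label* of state $s$ in $Q$. Direct gains do not enter the label.

Within $Q$, form as many disjoint groups of $N+1$ equally labelled states as possible. Let $\phi_Q$ be the fraction of states left ungrouped.

**Lemma 2.** There is a constant $c_1=c_1(\alpha,N)\ge1$ such that $\mathbb E\phi_Q\le c/K$ whenever $\ln D\ge2c_1K^2$.

*Proof.* See Appendix A. ∎

### B. Scaling Law

**Theorem 1 (Achievable rate).** For all $\lambda>0$, $P>0$, and $D\ge1$, we have $C\ge R_0-c$.

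*Proof.* Take $K=\max\{1,\sqrt{\ln D/(2c_1)}\}$ and $r=\sqrt{K/\lambda}$. If $\ln D<2c_1$, leave all states ungrouped. In either case $K\ge K_D/c$, so
$$\gamma:=Kr^{-\alpha}=\lambda^{\alpha/2}K^{1-\alpha/2}\le c/{\rm SIR}_D.$$
If $\gamma>2^{-\alpha}$, then $R_0\le c$ and there is nothing to prove. Otherwise $r^\alpha\ge2^\alpha K$, which gives $r\ge2$ and $\ln K\le\alpha r$. Moreover, $\mathbb E\phi_Q\le c/K$, either by Lemma 2 or because $K=1$.

Fix an $(N+1)\times N$ matrix whose columns are orthonormal and orthogonal to the all-ones vector. In each group $\mathcal G$ of its square, every transmitter multiplies $N$ independent Gaussian streams of power $P$ by this matrix and sends the result over the states of $\mathcal G$. Thus $\sum_{s\in\mathcal G}x_j^{(s)}=0$ for $j\in Q$, and the power in each state is at most $P$.

Receiver $i\in Q$ forms $(N+1)^{-1/2}\sum_{s\in\mathcal G}\mathbf y_i^{(s)}$ and treats the remaining interference as noise. Besides unit-variance noise, this vector has three components.

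- The desired streams pass through an $N\times N$ matrix $\mathbf G_i$ with independent $\mathcal{CN}(0,\frac1{N+1})$ entries. This matrix is independent of the positions and the cross gains.
- For $j\in Q\setminus\{i\}$, the part of $\mathbf h_{ij}^{(s)}$ common to the group cancels. The residual power is at most $cP\Delta_{ij}^2d_{ij}^{-\alpha}\le cPr^{-\alpha}$.
- By the Cauchy–Schwarz inequality, the links outside $Q$ contribute power at most $P\sum_{s\in\mathcal G}O_i^{(s)}$, where $O_i^{(s)}=\sum_{j\notin Q}\|\mathbf h_{ij}^{(s)}\|^2$.

Over the $N+1$ states together, the link therefore supports at least
$$\ln|\det\mathbf G_i|^2-N\ln\Big(\frac1P+cK_Qr^{-\alpha}+\sum_{s\in\mathcal G}O_i^{(s)}\Big).$$
In an ungrouped state, it sends a fresh codeword and uses one receive antenna, with direct gain $g$. This supports at least $\eta\ln|g|^2-\eta\ln(1/P+I_i^{(s)})$.

The logarithms of the direct gains have bounded means. After averaging over those gains, the rate of link $i$ is at least
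$$-\eta\ln(1/P+\gamma)-c-\frac1D\sum_sL_i^{(s)},$$
where
$$L_i^{(s)}=\ln\Big(1+\frac{cK_Q}K\Big)+\ln\big(1+\lambda^{-\alpha/2}I_i^{(s)}\big)+\mathbf 1\{s\text{ ungrouped}\}\frac\alpha2\ln K+N\ln\Big(1+\frac{O_i^{(s)}}\gamma\Big).$$

We show that each term, averaged over $s$ and summed over $i\in Q$, has mean at most $cK$. For the first term this follows from $\mathbb EK_Q^2\le2K^2$, and for the second from Lemma 1. For the third, use $\mathbb E[K_Q\phi_Q]\le(\mathbb EK_Q^2\,\mathbb E\phi_Q)^{1/2}\le c\sqrt K$.

For the last term, let $u$ be the distance from the typical transmitter to the boundary of $Q$, so that $\mathbb P(u<z)\le4z/r$. If $u\ge2$, its receiver is at least $u/2$ from every outside transmitter. Campbell's theorem then gives
$$\mathbb E^o[O_i^{(s)}\mid u]\le c\lambda u^{2-\alpha}=c\gamma(r/u)^{\alpha-2}.$$
By Jensen's inequality, this case contributes at most $c+c\,\mathbb E\ln(r/u)\le c$ per link. If $u<2$, use $O_i^{(s)}\le I_i^{(s)}$ and Lemma 1. This case contributes at most $(8/r)\,c(1+\ln K)\le c$ per link.

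In a finite window, use only the squares that lie entirely inside it. They cover a fraction of the window that tends to one, and removing links only lowers the interference. Hence $C\ge-\eta\ln(1/P+\gamma)-c$. Together with $C\ge0$, this proves the theorem. ∎

The distance-dependent step is what keeps the gap constant. A common step fine enough for the nearest interferers would produce labels with order $K^2\ln K$ nats, rather than order $K^2$.

## IV. Capacity with Arbitrary Codes

The converse adds Gaussian noise to each receiver gradually, starting at the largest spatial scale. Noise is added in the directions that the interference already fills, so it costs little mutual information. When the squares have shrunk to about $K_D$ links, a bound for groups of $N+1$ links finishes the argument.

### A. Analytical Characterization

We identify an input block with a vector $X_j\in\mathbb R^\nu$, where $\nu=2nD$, and scale it so that the noise is standard Gaussian. Then
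$$Y_i=\sum_jH_{ij}X_j+G\in\mathbb R^{N\nu},\qquad\|X_j\|^2\le\nu P.$$
The letter $G$, with or without indices, denotes a standard Gaussian vector independent of the signals.

Let $\mathsf j$ be the $2n\times2n$ orthogonal matrix of multiplication by $\sqrt{-1}$. The matrix $H_{ij}$ stacks $N$ block diagonal matrices, one per antenna. Each has $D$ blocks of the form $({\rm Re}\,h)\mathbf I+({\rm Im}\,h)\mathsf j$.

Let $\mathcal B$ be the space of symmetric block diagonal $\nu\times\nu$ matrices whose $D$ blocks commute with $\mathsf j$. Write $\bar B=\mathbf I_N\otimes B$. Then
$$\bar BH_{ij}=H_{ij}B\qquad\text{for all }B\in\mathcal B.\tag{3}$$
For a symmetric matrix $M$, let $\Pi(M)\in\mathcal B$ have blocks $\frac12(M_{ss}+\mathsf jM_{ss}\mathsf j^T)$. The map $\Pi$ preserves the relation $0\preceq M\preceq\mathbf I$, and ${\rm tr}(MB)={\rm tr}(\Pi(M)B)$ for $B\in\mathcal B$.

For a finitely supported random vector $V$, let $\psi=\mathbb E[G\mid V+G]$. The matrix $J(V)=\mathbb E\psi\psi^T$ is the Fisher information matrix of $V+G$. We use the following standard facts [17], [18], [20].

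**(F1)** $0\preceq J(V)=\mathbf I-\mathbb E\,{\rm Cov}(V\mid V+G)\preceq\mathbf I$. Conditioning on side information $U$, with $(U,V)$ independent of $G$, can only increase $J$ on average. In particular, $J(V+V')\preceq J(V)$ for independent $V'$.

**(F2)** For a smooth positive definite path $\Sigma(\tau)$, de Bruijn's identity states that
$$\frac d{d\tau}h(V+\Sigma^{1/2}G)=\frac12{\rm tr}\big(J(\Sigma^{-1/2}V)\,\Sigma^{-1/2}\dot\Sigma\,\Sigma^{-1/2}\big).$$

**(F3)** With $\Gamma(t)={\rm Cov}(V\mid\sqrt tV+G)$,
$$\frac d{dt}I(V;\sqrt tV+G)=\frac12{\rm tr}\,\mathbb E\Gamma(t),\qquad\frac d{dt}{\rm tr}\,\mathbb E\Gamma(t)=-\mathbb E\|\Gamma(t)\|_F^2,\qquad\mathbb E\Gamma(t)\preceq\frac{\mathbf I}t.$$

We average over $t\in[1,2]$, a device taken from Eldan's decomposition theorem [19] and its proof by El Alaoui and Montanari [20]. Define
$$M(V)=\int_1^2\mathbb E\Gamma(t)\,dt,\qquad F(V)=\int_1^2I(V;\sqrt tV+G)\,\frac{dt}t.$$
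These quantities satisfy
$$0\preceq M(V)\preceq\mathbf I,\qquad(\ln2)\,I(V;V+G)\le F(V)\le\tfrac12\mathbb E\|V\|^2.\tag{4}$$

The matrix $M(V)$ records the directions in which $V$ remains uncertain at unit noise. The next lemma shows that a sum of many weak signals has little Fisher information in those directions.

**Lemma 3.** Let $V_1,\dots,V_m$ be independent and finitely supported in $\mathbb R^\nu$. Let $A_j=\hat A_j+\check A_j$ be $d\times\nu$ matrices, with $d\ge\nu$ and $\|\hat A_j\|^2\le a$. Put $J=J(\sum_jA_jV_j)$. For every $\sigma\in(0,1]$,
$${\rm tr}\Big(J\sum_j\hat A_jM(V_j)\hat A_j^T\Big)\le(5+2m\sigma^4+ma^2)d+\frac{8a}{\sigma^2}\sum_j\|A_j\|_F^2+10\sum_j\|\check A_j\|_F^2.$$

*Proof.* See Appendix B. ∎

A *channel functional* is a random variable determined by the positions and gains alone, so it depends on neither $n$ nor the inputs. We state the next two bounds in terms of channel functionals because the code may be designed for the channel realization.

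**Lemma 4.** Let $Q$ have side $r$, and put $K=\lambda r^2$. Let $\beta\ge1$ satisfy $r\ge2\beta$ and $K\ge\beta^{6\alpha+12}K_D$, and put $\gamma_Q=Kr^{-\alpha}\beta^{-2}$. There is a channel functional $Z_Q$ with $\mathbb EZ_Q\le cK^2\beta^{-2}$ such that the following holds. For all $\gamma\in[2^{-\alpha}\gamma_Q,\gamma_Q]$ and all independent, finitely supported $V_j\in\mathbb R^\nu$, the matrix $S=\sum_{j\in Q}\Pi(M(V_j))$ satisfies
$$\sum_{i\in Q}{\rm tr}\Big(J\Big(\gamma^{-1/2}\sum_{j\in Q\setminus\{i\}}H_{ij}V_j\Big)\bar S\Big)\le\nu Z_Q.$$

*Proof.* See Appendix C. ∎

The last lemma adapts the many-to-one argument behind the value $N/(N+1)$ in [8]. The quantities $F(V_i)$ take the place of a power constraint. Put $\rho=\max\{1,\lambda^{-1/2}\}$.

**Lemma 5.** Let the side of $Q$ be an integer multiple of $\rho$, let $K=\lambda|Q|$, and let $\gamma>0$. There is a channel functional $Z_Q'$ with
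$$\mathbb EZ_Q'\le K\big[\eta\ln(1+1/\gamma)+\alpha\ln\rho+c\big]+\ln^+\frac{1+1/\gamma}{\rho^\alpha}$$
such that all independent, finitely supported $V_j\in\mathbb R^\nu$ satisfy
$$\sum_{i\in Q}I\Big(V_i;\gamma^{-1/2}\sum_{j\in Q}H_{ij}V_j+G\Big)\le\sum_{i\in Q}\frac{F(V_i)}{\ln2}+nD\,Z_Q'.$$

*Proof.* See Appendix D. ∎

### B. Scaling Law

**Theorem 2 (Converse).** For all $\lambda>0$, $P>0$, and $D\ge1$,
$$C\le\bar C\le R_0+\frac\alpha2\ln^+\frac1\lambda+c.$$

*Proof.* Note that $\alpha\ln\rho=\frac\alpha2\ln^+\frac1\lambda$. First apply Lemma 5 with $\gamma=1/P$ and $V_j=X_j/\sqrt P$, for which $F(V_j)\le nD$ by (4). Letting $Q$ grow in (2) gives
$$\bar C\le\eta\ln(1+P)+\alpha\ln\rho+c.\tag{5}$$
It remains to prove the same bound with ${\rm SIR}_D$ in place of $P$.

*Scales.* Let $r_0$ be the smallest integer multiple of $\rho$ with $r_0\ge2$ and $\lambda r_0^2\ge K_D$. For $k\ge0$, define
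$$r_k=2^kr_0,\qquad K_k=\lambda r_k^2,\qquad\beta_k=2^{k/(3\alpha+6)},\qquad\gamma_k=K_kr_k^{-\alpha}\beta_k^{-2}.$$
Each pair $(r_k,\beta_k)$ meets the hypotheses of Lemma 4. The number $\kappa=\ln(\gamma_k/\gamma_{k+1})$ depends only on $\alpha$ and lies in $(0,\alpha\ln2)$. Since $r_0\le3\rho+\sqrt{K_D/\lambda}$ and $\rho^\alpha\ge\lambda^{-\alpha/2}$,
$$\frac1{\gamma_0}=\frac{r_0^{\alpha-2}}\lambda\le c(1+{\rm SIR}_D),\qquad\frac{1+1/\gamma_0}{\rho^\alpha}\le1+K_0^{\alpha/2-1}.\tag{6}$$

Take a square $Q^*$ of side $r_m$ and subdivide it dyadically. Its subsquares of side $r_k$ form level $k$. Fix a realization, a length $n$, and admissible inputs on $Q^*$. Let $W_i=\sum_{j\in Q^*\setminus\{i\}}H_{ij}X_j$ be the interference at receiver $i$.

*Adding noise.* We process the levels in the order $k=m,\dots,0$. Each level-$k$ square $Q$ carries a matrix $B(\tau)\in\mathcal B$ for $0\le\tau\le1$. Its initial value is the final value in the parent square, or $\mathbf I$ if $Q=Q^*$. Put
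$$\gamma(\tau)=\gamma_{k+1}e^{\kappa\tau},\qquad V_j=\sqrt\gamma\,B^{-1/2}X_j,\qquad S=\sum_{j\in Q}\Pi(M(V_j)),$$
and let $B$ solve
$$\dot B=\frac{\beta_k}{K_k}B^{1/2}SB^{1/2}.\tag{7}$$
The right side lies in $\mathcal B$. It is smooth on the positive definite part of $\mathcal B$, because the inputs have finite support. It also lies between $0$ and $(\beta_kK_Q/K_k)B$. Hence the solution exists on $[0,1]$ and satisfies $B\succeq\mathbf I$. For each link, $B$ and $\gamma$ are continuous from one level to the next.

For link $i$, define
$$e_i=h(W_i+\bar B^{1/2}G)-h(W_i+G).$$
We track the potential
$$\Psi=\sum_{i\in Q^*}\Big(e_i+\frac{F(V_i)}{\ln2}\Big).$$
By (4), its initial value is at most $\nu K_{Q^*}\gamma_{m+1}P$.

*Change of the potential.* By (3), $\bar B^{-1/2}H_{ij}X_j=\gamma^{-1/2}H_{ij}V_j$ for $j\in Q$. Apply (F2), drop the interferers outside $Q$ by (F1), and use Lemma 4. This gives
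$$\sum_{i\in Q}\dot e_i=\frac{\beta_k}{2K_k}\sum_{i\in Q}{\rm tr}\big(J(\bar B^{-1/2}W_i)\bar S\big)\le\frac{\nu\beta_kZ_Q}{2K_k}.\tag{8}$$

Next, $I(V_j;\sqrt tV_j+G)=I(X_j;X_j+\Sigma^{1/2}G)$ with $\Sigma=B/(t\gamma)$. By (7), $\Sigma^{-1/2}\dot\Sigma\,\Sigma^{-1/2}=(\beta_k/K_k)S-\kappa\mathbf I$. Facts (F1) and (F2), integrated against $dt/t$, yield
$$\frac d{d\tau}F(V_j)=-\frac12{\rm tr}\Big(M(V_j)\Big(\frac{\beta_k}{K_k}S-\kappa\mathbf I\Big)\Big).$$
The second factor belongs to $\mathcal B$, so $M(V_j)$ may be replaced by $\Pi(M(V_j))$. Summing over $j\in Q$ and maximizing over each eigenvalue of $S$ gives
$$\frac d{d\tau}\sum_{j\in Q}F(V_j)=\frac12{\rm tr}\Big(\kappa S-\frac{\beta_k}{K_k}S^2\Big)\le\frac{\nu\kappa^2K_k}{8\beta_k}.\tag{9}$$

By (8) and (9), processing $Q$ increases $\Psi/\nu$ by at most a channel functional whose mean is at most $cK_k/\beta_k$. There are $K_m/K_k$ squares at level $k$, and $\sum_k1/\beta_k\le c$. The final value of $\Psi/\nu$ is therefore bounded by a channel functional of mean at most
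$$cK_m(1+\gamma_{m+1}P).\tag{10}$$

*The smallest squares.* Let link $i$ belong to the level-0 square $Q$, and give $B$, $V_j$, and $e_i$ their final values. Since $B\succeq\mathbf I$,
$$\begin{aligned}I(X_i;Y_i)&\le h(H_{ii}X_i+W_i+\bar B^{1/2}G)-h(W_i+G)\\&=e_i+I(X_i;H_{ii}X_i+W_i+\bar B^{1/2}G)\\&\le e_i+I\Big(V_i;\gamma_0^{-1/2}\sum_{j\in Q}H_{ij}V_j+G\Big).\end{aligned}$$
The last step reveals the inputs outside $Q$ and uses (3). Lemma 5 now gives
$$\sum_{i\in Q^*}I(X_i;Y_i)\le\Psi+nD\sum_{Q\text{ at level }0}Z_Q'.$$

By (6), the last term in the bound on $\mathbb EZ_Q'$ is at most $cK_0$. Combining (2), (6), and (10), we obtain
$$\bar C\le\eta\ln(1+{\rm SIR}_D)+\alpha\ln\rho+c+c\gamma_{m+1}P.$$
Since $\gamma_{m+1}\to0$ as $m\to\infty$, this bound and (5) prove the theorem. ∎

Theorems 1 and 2 locate the capacity within $\frac\alpha2\ln^+\frac1\lambda+c$ of (1). Both proofs single out clusters of $\sqrt{\ln D}$ links. In a much smaller cluster, states with nearly equal cross gains are plentiful. In a much larger cluster, Appendix C shows that no two states are close.

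## V. Effects of Diversity and Decoding Delay

In the two corollaries below, $\lambda$ is fixed, and the implied constants may depend on $\lambda$, $\alpha$, and $N$.

### A. Effect of Diversity

**Corollary 1.** Uniformly in $D\ge1$,
$$\sup_PC=\frac{\eta(\alpha-2)}4\ln(1+\ln D)+O(1).$$
If $D$ varies with $P$, then $C\ge\eta\ln P-O(1)$ as $P\to\infty$ if and only if $1+\ln D=\Omega(P^{4/(\alpha-2)})$.

*Proof.* Theorems 1 and 2 give $C=R_0+O(1)$ uniformly in $P$ and $D$. The first claim follows from (1). For the second, $R_0\ge\eta\ln P-O(1)$ holds exactly when ${\rm SIR}_D=\Omega(P)$. ∎

**Example 1:** For $N=1$ and $\alpha=4$, the ceiling is $\frac14\ln\ln D+O(1)$. Increasing its leading term by one bit requires replacing $D$ by $D^{16}$. Staying within a constant of the ergodic alignment rate $\frac12\ln P$ requires $D=e^{\Omega(P^2)}$.

**Example 2:** Let the density grow, with unlimited power and a fixed target rate per link above the constant of Theorem 2. The target can be met only if ${\rm SIR}_D$ stays bounded away from zero, and it is met once ${\rm SIR}_D$ exceeds a suitable constant. The least sufficient diversity therefore satisfies $\ln D=\Theta(\lambda^{2\alpha/(\alpha-2)})$.

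### B. Effect of Decoding Delay

The definition of $\bar C$ includes the case $n=1$. The converse therefore applies to fading that changes independently at every channel use.

**Corollary 2.** Under such fading, suppose that all links use rate $R$ and blocklength $D$. Suppose that the expected number of decoding errors in the network on $[0,w)^2$ is at most $\varepsilon\lambda w^2$ for all large $w$. Then, at any power and even with noncausal CSI,
$$(1-\varepsilon)R\le\frac{\eta(\alpha-2)}4\ln(1+\ln D)+O(1).$$

*Proof.* Fano's inequality gives $(1-\varepsilon)R\le\bar C+(\ln2)/D$. Now apply Theorem 2. ∎

## VI. Conclusion

We determined the capacity per link of a Poisson network with global CSI to within a gap that is uniform in the SNR and in the channel diversity. With $D$ fading states, the best codes perform as if they aligned the $\sqrt{\ln D}$ nearest interferers and treated the rest as noise. Lattice structure and arbitrarily long codewords can improve on this only by a bounded amount.

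The constants in the proofs are large, so the results identify scaling laws rather than numerical operating points. The gap also grows as $\ln(1/\lambda)$ in sparse networks, and we have not closed it there. Networks with feedback or relaying need a different converse, since Lemma 3 relies on independent inputs.

## Appendix A: Proof of Lemma 2

Given the positions, the labels are independent and identically distributed across states. Every point in the quantization cell of $\mathbf g_{ij}$ has norm at most $\|\mathbf g_{ij}\|+\sqrt{2N}$. That cell therefore has probability at least $\pi^{-N}\Delta_{ij}^{2N}e^{-2\|\mathbf g_{ij}\|^2-4N}$. The self-information $\iota$ of the label thus satisfies
$$\iota\le\sum_{i\ne j}u_{ij},\qquad u_{ij}=N\alpha\ln\frac{2r}{d_{ij}}+2\|\mathbf g_{ij}\|^2+6N.$$

Given $K_Q=k$, the transmitters are independent and uniform in $Q$. Hence $\mathbb P(d_{ij}<z)\le\pi z^2/r^2$ and $\mathbb Eu_{ij}^2\le c$. Terms with disjoint index sets are independent, so the sum has mean at most $ck^2$ and variance at most $ck^3$. Since $\mathbb P(K_Q>2K)\le1/K$, Chebyshev's inequality gives $\mathbb P(\iota>c_1K^2)\le c/K$ for a suitable $c_1\ge1$.

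At most $e^{c_1K^2}\le\sqrt D$ labels have self-information at most $c_1K^2$, and each leaves at most $N$ states ungrouped. Therefore $\mathbb E\phi_Q\le c/K+N/\sqrt D\le c/K$. ∎

## Appendix B: Proof of Lemma 3

*Step 1.* Let $W_1,\dots,W_m$ be independent, centered, and finitely supported in $\mathbb R^d$, with covariances $C_j$. Let $J_0=J(\sum_jW_j)$. Write $G=\sigma G_1+\sqrt{1-\sigma^2}\,G_2$ with $G_1,G_2$ independent, and set
$$T_j=W_j+\sigma G_1,\qquad\hat W_j=\mathbb E[W_j\mid T_j],\qquad\mu=\sum_j\mathbb E\|\hat W_j\|^2.$$
We claim that
$${\rm tr}\Big(J_0\sum_jC_j\Big)\le(2+m\sigma^4)d+2\mu.\tag{11}$$

The proof projects the score onto single summands, as Johnson and Barron do in [21]. Let $Y=\sum_jW_j+G$ and $\psi=\mathbb E[G\mid Y]$. Then $\mathbb E\psi G^T=J_0$ and $\mathbb E\langle\psi,Y\rangle=d$. Hence
$$\sum_j\mathbb E\langle\psi,W_j\rangle=d-{\rm tr}\,J_0\le d.\tag{12}$$

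The function $\mathbb E[\psi\mid G]$ has mean zero, second moment at most $d$, and first Hermite component $J_0G$. Conditioning on $G_1$ multiplies its degree-$p$ Hermite coefficients by $\sigma^p$. Therefore
$$\mathbb E\big\|\mathbb E[\psi\mid G_1]-\sigma J_0G_1\big\|^2\le\sigma^4d.$$

Let $\psi_j=\mathbb E[\psi\mid W_j,G_1]$. The vectors $\psi_j-\mathbb E[\psi\mid G_1]$ are projections of $\psi$ onto mutually orthogonal subspaces, all orthogonal to the functions of $G_1$. Their second moments sum to at most $d$. Thus the remainders $\zeta_j=\psi_j-\sigma J_0G_1$ satisfy
$$\sum_j\mathbb E\|\zeta_j\|^2\le(1+m\sigma^4)d.$$

Since $Y-T_j$ is independent of $(W_j,G_1)$, the vector $\psi_j$ is a function of $T_j$. It follows that $\mathbb E\langle\psi,W_j\rangle=\mathbb E\langle\psi_j,\hat W_j\rangle$. Also, $\sigma G_1=T_j-W_j$ gives $\sigma\,\mathbb E\hat W_jG_1^T=C_j-\mathbb E\hat W_j\hat W_j^T$. Using $J_0\preceq\mathbf I$, we obtain
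$$\mathbb E\langle\psi,W_j\rangle\ge{\rm tr}(J_0C_j)-\mathbb E\|\hat W_j\|^2+\mathbb E\langle\zeta_j,\hat W_j\rangle.$$
Sum over $j$, and apply (12) and the Cauchy–Schwarz inequality. The left side of (11) is then at most $d+\mu+\sqrt{\mu(1+m\sigma^4)d}$, which implies (11).

*Step 2.* For $t\in[1,2]$, let $U_j=\sqrt tV_j+G_j'$ with fresh independent noises, and let $\Gamma_j={\rm Cov}(V_j\mid U_j)$. Given $U=(U_j)_j$, the vectors $W_j=A_j(V_j-\mathbb E[V_j\mid U_j])$ satisfy the assumptions of Step 1. Denote the corresponding Fisher information matrix by $J_U$. We have $C_j=A_j\Gamma_jA_j^T$ and $\hat W_j=A_j\delta_j$, where
$$\delta_j=\mathbb E[V_j\mid U_j,T_j']-\mathbb E[V_j\mid U_j],\qquad T_j'=A_jV_j+\sigma G_1.$$
Since $\mathbb E\delta_j\delta_j^T\preceq\mathbb E\Gamma_j\preceq\mathbf I$,
$$\mathbb E\|\hat W_j\|^2\le2a\,\mathbb E\|\delta_j\|^2+2\|\check A_j\|_F^2.$$

The chain rule gives $I(V_j;T_j'\mid U_j)=I(V_j;T_j')+I(V_j;U_j\mid T_j')-I(V_j;U_j)$. By (F3), its derivative in $t$ is $-\frac12\mathbb E\|\delta_j\|^2$. It is nonnegative, and at $t=1$ it is at most $\|A_j\|_F^2/(2\sigma^2)$ because $\mathbb E\Gamma_j\preceq\mathbf I$. Hence
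$$\int_1^2\mathbb E\|\delta_j\|^2dt\le\sigma^{-2}\|A_j\|_F^2.$$
Combine these bounds with (11) and with $\hat A_j\Gamma_j\hat A_j^T\preceq2C_j+2\check A_j\Gamma_j\check A_j^T$. The result is
$$\int_1^2\mathbb E\,{\rm tr}\Big(J_U\sum_j\hat A_j\Gamma_j\hat A_j^T\Big)dt\le(4+2m\sigma^4)d+\frac{8a}{\sigma^2}\sum_j\|A_j\|_F^2+10\sum_j\|\check A_j\|_F^2.\tag{13}$$

*Step 3.* Let $\Xi=\sum_j\hat A_j(\Gamma_j-\mathbb E\Gamma_j)\hat A_j^T$. Its terms are independent and centered. By (F3),
$$\int_1^2\mathbb E\|\Xi\|_F^2\,dt\le a^2\sum_j\int_1^2\mathbb E\|\Gamma_j\|_F^2\,dt\le ma^2\nu.$$
Since $|{\rm tr}(J_U\Xi)|\le\frac12(d+\|\Xi\|_F^2)$, replacing $\Gamma_j$ by $\mathbb E\Gamma_j$ in (13) costs at most $\frac12(1+ma^2)d$. Finally, $J\preceq\mathbb EJ_U$ by (F1). This proves the lemma. ∎

## Appendix C: Proof of Lemma 4

Call $j\in Q$ *far* from $i\in Q$ if their transmitters are at least $r/\beta$ apart, and let $\mathcal F_i$ be the set of such $j$. The remaining ordered pairs, including those with $i=j$, have expected number at most $K+\pi K^2\beta^{-2}\le cK^2\beta^{-2}$. Since $r\ge2\beta$, every far pair satisfies
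$$\ell_-:=(2r)^{-\alpha}\le d_{ij}^{-\alpha}\le\ell_+:=(2\beta/r)^\alpha.$$

Write $M_j=M(V_j)$ and $J_i=J(\gamma^{-1/2}\sum_{j\in\mathcal F_i}H_{ij}V_j)$. By (F1), it suffices to bound $\sum_i{\rm tr}(J_i\bar S)$. Each pair that is not far contributes at most $N\nu$ to this sum.

*Truncation.* Put $T=\beta^{\alpha+2}$. Obtain $\hat H_{ij}$ from $H_{ij}$ by setting to zero every gain whose fading coefficient has $|g|^2>T$, and let $\check H_{ij}=H_{ij}-\hat H_{ij}$. For far pairs, given the positions,
$$\|\hat H_{ij}\|^2\le NT\ell_+,\qquad\mathbb E\|H_{ij}\|_F^2\le N\nu\ell_+,\qquad\mathbb E\|\check H_{ij}\|_F^2\le2N\nu\ell_+/T.\tag{14}$$

Let $v=\mathbb E[|g|^2;|g|^2\le T]\ge1/4$. The truncated gains are independent and circularly symmetric. For any fixed symmetric matrix $M$, the mean of $\hat H_{ij}M\hat H_{ij}^T$ over the fading is therefore $v\,d_{ij}^{-\alpha}\,\mathbf I_N\otimes\Pi(M)$. Define
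$$\Xi_i=\sum_{j\in\mathcal F_i}\Big(\hat H_{ij}M_j\hat H_{ij}^T-v\,d_{ij}^{-\alpha}\,\mathbf I_N\otimes\Pi(M_j)\Big).$$
The far pairs contribute at most
$$\frac4{\ell_-}\sum_{i\in Q}\Big[{\rm tr}\Big(J_i\sum_{j\in\mathcal F_i}\hat H_{ij}M_j\hat H_{ij}^T\Big)+|{\rm tr}(J_i\Xi_i)|\Big].\tag{15}$$

*The first term.* Apply Lemma 3 with $A_j=\gamma^{-1/2}H_{ij}$, $\hat A_j=\gamma^{-1/2}\hat H_{ij}$, $a=NT\ell_+/\gamma$, and $\sigma^2=K^{-1/2}$. For every permitted $\gamma$, the first trace in (15) is at most
$$c\Big[\nu\gamma_Q\Big(1+\frac{K_Q}K\Big)+\frac{\nu K_QT^2\ell_+^2}{\gamma_Q}+\frac{T\ell_+\sqrt K}{\gamma_Q}\sum_{j\in\mathcal F_i}\|H_{ij}\|_F^2+\sum_{j\in\mathcal F_i}\|\check H_{ij}\|_F^2\Big].$$
This is $\nu$ times a channel functional. By (14), its contribution to (15) has mean at most
$$c\nu K^2\Big(\beta^{-2}+\frac{\beta^{4\alpha+6}}K+\frac{\beta^{3\alpha+4}}{\sqrt K}+\beta^{-2}\Big)\le c\nu K^2\beta^{-2},$$
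where we used $K\ge\beta^{6\alpha+12}$.

*The second term.* The matrices $M_j$ may depend on the gains, so we need a bound that is uniform over them. Let $\xi_{ij,e}$ be the real coordinates of the truncated gains. The index $e=(b,s,p)$ specifies the antenna, the state, and the real ($p=0$) or imaginary ($p=1$) part. For each pair $e,f$, define a $K_Q\times K_Q$ matrix by
$$\Lambda^{ef}_{ij}=\mathbf 1\{j\in\mathcal F_i\}\big(\xi_{ij,e}\xi_{ij,f}-\mathbb E[\xi_{ij,e}\xi_{ij,f}\mid\text{positions}]\big),$$
and let $\Lambda_*=\max_{e,f}\|\Lambda^{ef}\|$.

The $((b,s),(b',s'))$ block of $\Xi_i$ equals
$$\sum_{p,q\in\{0,1\}}\mathsf j^{\,p}\Big(\sum_j\Lambda_{ij}^{(b,s,p),(b',s',q)}(M_j)_{ss'}\Big)\mathsf j^{-q}.$$
It follows that
$$\sum_i\|\Xi_i\|_F^2\le16N^2\Lambda_*^2\sum_j\|M_j\|_F^2\le16N^2\Lambda_*^2K_Q\nu.$$
Since $\|J_i\|_F^2\le N\nu$, the Cauchy–Schwarz inequality gives $\sum_i|{\rm tr}(J_i\Xi_i)|\le c\nu K_Q\Lambda_*$.

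A $k\times k$ matrix with independent centered entries bounded by $L$ has norm at most $c_0L(\sqrt k+z)$ with probability at least $1-2e^{-z^2}$, where $c_0$ is an absolute constant [22, Thm. 4.4.5]. Given the positions, this applies to each $\Lambda^{ef}$ with $L=2T\ell_+$. A union bound over the $4N^2D^2$ pairs $(e,f)$ yields
$$\mathbb E[\Lambda_*\mid\text{positions}]\le cT\ell_+\big(\sqrt{K_Q}+K_D\big).$$
The second term of (15) is thus bounded by $\nu$ times a channel functional of mean at most
$$cK^2\beta^{2\alpha+2}\Big(\frac1{\sqrt K}+\frac{K_D}K\Big)\le cK^2\beta^{-2}.$$

We take $Z_Q$ to be the sum of the functionals for the pairs that are not far and for the two terms of (15). ∎

## Appendix D: Proof of Lemma 5

For an invertible matrix $A_1$ and any matrix $A_2$,
$$I(V;A_2V+G_2)\le I(V;A_1V+G_1)+\tfrac12\ln\det\big(\mathbf I+A_2A_1^{-1}(A_2A_1^{-1})^T\big).\tag{16}$$
Indeed, for independent $G_1,G_2$, the difference of the two mutual informations is at most
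$$I(V;A_2V+G_2\mid A_1V+G_1)\le h(G_2-A_2A_1^{-1}G_1)-h(G_2).$$

*Grouping the links.* Divide $Q$ into cells of side $\rho$. There are at most $K$ cells, since $\lambda\rho^2\ge1$. Order them so that consecutive cells are adjacent, and list the links cell by cell, in uniformly random order within each cell. Cut the list into consecutive groups of $N+1$ links, leaving at most $N$ links over. The final bound is averaged over this random order.

Condition on the cell counts. The listed transmitters are then independent and uniform in their cells, with densities at most one. For distinct links, this gives
$$\mathbb E\ln(1+d_{ij}^{-\alpha})\le\int_{\mathbb R^2}\ln(1+\|x\|^{-\alpha})\,dx\le c.\tag{17}$$
If the first and last cell indices of a group differ by $q$, then all distances $d_{ij}$ in that group are at most $(q+3)\rho$. The values of $q$ over all groups sum to at most $K$.

*One group.* Write a group as $\{i\}\cup\mathcal J$, with $|\mathcal J|=N$. Put $A_{ij}=\gamma^{-1/2}H_{ij}$, $A=[A_{ij}]_{j\in\mathcal J}$, and $A'={\rm diag}(A_{jj})_{j\in\mathcal J}$. The square matrix $A$ is almost surely invertible.

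Reveal to receiver $i$ all inputs outside the group, and to each receiver in $\mathcal J$ all inputs but its own. By the chain rule, the mutual informations of the group sum to at most
$$I(V_i,V_{\mathcal J};A_{ii}V_i+AV_{\mathcal J}+G)+\big[I(V_{\mathcal J};A'V_{\mathcal J}+G')-I(V_{\mathcal J};AV_{\mathcal J}+G)\big].$$
Apply (16) with $A_1=\mathbf I$ to the first term, and with $A_1=A$ to the bracket. In each state, the complex matrices involved have rank at most $N$. By (4), the sum is at most $\sum_{j\in\{i\}\cup\mathcal J}F(V_j)/\ln2$ plus
$$nN\sum_{s=1}^D\Big[\ln\Big(1+\frac1\gamma\sum_{j\in\{i\}\cup\mathcal J}\|\mathbf h_{ij}^{(s)}\|^2\Big)+\ln\Big(1+((q+3)\rho)^\alpha\|\mathbf G_s^{-1}\|^2\max_{j\in\mathcal J}\|\mathbf g_{jj}^{(s)}\|^2\Big)\Big],\tag{18}$$
where $\mathbf G_s=[\mathbf g_{ij}^{(s)}]_{j\in\mathcal J}$.

Let $L=\ln(1+1/\gamma)$ and $L'=\alpha\ln\rho$. We have $\mathbb E\ln^+\|\mathbf G_s^{-1}\|\le c$, because $\|\mathbf G_s^{-1}\|\le\|\mathbf G_s\|^{N-1}/|\det\mathbf G_s|$. Together with (17), this shows that (18) has conditional mean at most $nD[N(L+L')+c(q+1)]$.

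*Summation.* For a leftover link $i$, reveal all other inputs and apply (16) with $A_1=\mathbf I$. This gives $F(V_i)/\ln2$ plus a term that does not depend on the inputs and has mean at most $nD(L+c)$.

If there are $p$ groups and $p'\le N$ leftover links, then
$$pN(L+L')+p'L=\eta K_Q(L+L')+\frac{p'(L-NL')}{N+1}\le\eta K_Q(L+L')+(L-L')^+.$$
The remaining terms sum to at most $c(K_Q+K)$. Averaging over the cell counts proves the lemma. ∎
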